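\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\pinf}{\partial_{\infty}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Hess{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lipschitz barriers in warped products]{Lipschitz barriers for asymptotic Dirichlet problems in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

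\begin{abstract}
We give a short proof of the theorems of Casteras, Heinonen, Holopainen and Lira on the asymptotic Dirichlet problem for Killing graphs of prescribed mean curvature in $M\times_\varrho\R$. Their barrier at infinity is built by mollifying an angular function on a scale that depends on the curvature. We show that no smoothing is needed. The radial extension of the boundary data, plus a negative power of the distance, already bounds the solutions, and only its Lipschitz constant enters the proof. Several of the original hypotheses are dropped or weakened.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a Cartan-Hadamard manifold of dimension $n\ge2$ and let $\varrho$ be a smooth positive function on $M$. The warped product $N=M\times_\varrho\R$ carries the metric $g+\varrho^2{\rm d}t^2$ and the Killing field $X=\p_t$ of length $\varrho$. The Killing graph $\Sigma=\{(x,u(x))\}$ of a function $u$ has the unit normal
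\[
\nu=\frac{\varrho^{-2}X-\nabla u}{W},\qquad W=\sqrt{\varrho^{-2}+|\nabla u|^2},
\]
and its mean curvature $H$ is given by
\[
\Q[u]:=\frac1\varrho\dv\Big(\varrho\,\frac{\nabla u}{W}\Big)=nH.
\]
With the positive definite matrix $\sigma^{ij}=g^{ij}-u^iu^j/W^2$ this operator can be written as
\begin{equation}\label{nondiv}
W\Q[u]=\sigma^{ij}u_{i;j}+\Big(1+\frac1{\varrho^2W^2}\Big)\ang{\nabla\log\varrho,\nabla u}.
\end{equation}
Let $\bar M=M\cup\pinf M$ be the compactification of $M$ in the cone topology. Given $H\in C^\infty(M)$ and $\varphi\in C(\pinf M)$, the asymptotic Dirichlet problem asks for $u\in C^2(M)\cap C(\bar M)$ with
\begin{equation}\label{ADP}
\Q[u]=nH\ \text{ in }M,\qquad u|\pinf M=\varphi .
\end{equation}

Over bounded domains, Killing graphs were studied by Dajczer and Ripoll \cite{DR} and by Dajczer, Hinojosa and de Lira \cite{DHL}. Dajczer, de Lira and Ripoll \cite{DLR} solved \eqref{ADP} in $\HH^{n+1}=\HH^n\times_{\cosh r}\R$. Casteras, Heinonen, Holopainen and Lira \cite[Theorems 2.3 and 2.4]{CHHL} solved it for a large class of manifolds $M$, whose curvature may tend to $0$ or to $-\infty$. These two theorems are the subject of this paper.

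The main difficulty is to show that the boundary values are attained. Curvature bounds control the gradient of the radial extension of the data, but not its Hessian. In \cite{CHHL} this is overcome by the smoothing procedure of Holopainen and V\"ah\"akangas \cite{HV}, which refines that of Anderson and Schoen \cite{AS} and requires long estimates for the derivatives of the smoothed function. The same procedure is used in \cite{CHR,CHH}. For minimal graphs in $M\times\R$ there are two further methods, surveyed in \cite{He}. One uses integral estimates and Moser iteration \cite{CHR1}. The other uses convex sets at infinity \cite{RT}, which in turn have to be constructed, as in \cite{And}. Convexity at infinity is also assumed in the recent work \cite{FLS} on the mean curvature flow of Killing graphs. We know of no proof of the theorems of \cite{CHHL} by these two methods.

Our proof uses none of these constructions. Let $r$ be the distance to a fixed point and let $\psi$ be the radial extension of smooth boundary data. We show directly that solutions $u$ on large balls satisfy $u\le\psi+Ar^{-\delta}$. If not, then $u-Ar^{-\delta}-\psi$ has a positive maximum at a distant point $x$. Near $x$ we replace $\psi$ by a multiple of $d(x,\cdot)^2$. As $\psi$ has a small Lipschitz constant there, a small multiple is enough to keep the maximum close to $x$. At the new maximum point the Hessian comparison theorem supplies the missing second order bound, and the equation gives a contradiction. The remaining steps are also short, because we need only qualitative gradient estimates and one computation covers both global barriers of \cite{CHHL}.

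Several ingredients are borrowed. Penalizing by a squared distance is a standard device for viscosity solutions \cite{CIL} and in Omori's maximum principle \cite{Om}. Barriers of the form ``radial extension plus radial function'' are known on rotationally symmetric manifolds, where they can simply be differentiated \cite{CHH3}. The gradient estimate follows Korevaar \cite{Ko}; see \cite{DLR} for Killing graphs. The two global barriers are those of \cite{CHHL}, where the second is adapted from \cite{MMP}. We use without proof only the classical comparison theorems, the Jacobi equation \eqref{jacobi}, and standard elliptic theory \cite{GT}.

\section{Main results}

Fix $o\in M$ and write $r=d(o,\cdot)$ and $B_k=B(o,k)$. We identify $\pinf M$ with the unit sphere $\Sp\subset T_oM$. Functions on $\Sp$ are extended to $\bar M\setminus\{o\}$ so as to be constant on the rays from $o$; this preserves continuity.

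We assume throughout that the sectional curvatures satisfy
\begin{equation}\label{curv}
-b\big(r(x)\big)^2\le K(P_x)\le-a\big(r(x)\big)^2
\end{equation}
for all $x\in M$ and all planes $P_x\subset T_xM$. Here $a,b\colon[0,\infty)\to[0,\infty)$ are smooth and $b$ is monotonic. Let $f$ solve $f''=a^2f$ with $f(0)=0$ and $f'(0)=1$. Keeping the labels of \cite{CHHL}, we assume that there are positive constants $T_1,C_1,C_2,C_4$ such that
\begin{gather}
\tag{A1}\label{A1}
\text{for }t\ge T_1,\quad a(t)\begin{cases}=C_1/t&\text{if $b$ is decreasing,}\\ \ge C_1/t&\text{if $b$ is increasing,}\end{cases}\\
\tag{A2--A4}\label{A24}
a(t)\le C_2,\quad b(t+1)\le C_2b(t),\quad b(t/2)\le C_2b(t)\quad\text{for }t\ge0,\\
\tag{A7}\label{A7}
\lim_{t\to\infty}t^{1+C_4}b(t)/f'(t)=0.
\end{gather}
Define $\phi>1$ by $\phi(\phi-1)=C_1^2$ and fix $0<\delta<\min\{C_4,\phi-1\}$. Functions of one variable are regarded as functions on $M$ by composing with $r$. On the warping function we assume that
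\begin{equation}\label{warp}
\max\{0,-\p_r\log\varrho\}=o\Big(\frac{f'}{f}\Big),\qquad
|\nabla\varrho|=o\Big(\frac{f}{r^{1+\delta}}\,|\p_r\varrho|\Big)\qquad\text{as }r\to\infty .
\end{equation}

The Hessian and Rauch comparison theorems (see \cite{GW}) give
\begin{equation}\label{comp}
\Hess r\ge\frac{f'}{f}\,(g-{\rm d}r^2),\qquad |\nabla\psi|\le\frac Lf
\end{equation}
in $M\setminus\{o\}$, whenever $\psi\in C^\infty(\Sp)$ is $L$-Lipschitz on $\Sp$. In particular,
\[
m:=(n-1)\frac{f'}{f}+\p_r\log\varrho\le\Delta r+\p_r\log\varrho .
\]
The right-hand side is $n$ times the mean curvature of the Killing cylinder over a geodesic sphere. By \eqref{warp}, $m>0$ for large $r$.

\begin{thm}\label{main}
Assume \eqref{curv}, \eqref{A1}, \eqref{A24}, \eqref{A7} and \eqref{warp}. Let $H\in C^\infty(M)$ satisfy the following two conditions.
\begin{enumerate}
\item[(i)] For some $\kappa\in(0,1)$ and $C_0>0$, outside a compact set,
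\[
n|H|\le m\min\{\kappa,\,C_0\varrho\, r^{-1-\delta}\}.
\]
\item[(ii)] There is a bounded function $v\in C(M)\cap C^2(M\setminus\{o\})$ with $\Q[v]\le-n|H|$ in $M\setminus\{o\}$.
\end{enumerate}
Then \eqref{ADP} has a unique solution for every $\varphi\in C(\pinf M)$.
\end{thm}

Cases (a) and (b) of the next statement contain Theorems 2.3 and 2.4 of \cite{CHHL}, respectively.

\begin{cor}\label{cor}
Assume \eqref{curv}, \eqref{A1}, \eqref{A24}, \eqref{A7} and \eqref{warp}. Suppose that, for some $\delta_1>\delta$ and $C_0>1$, the function $H\in C^\infty(M)$ satisfies
\begin{equation}\label{Hasym}
n|H|<\frac{C_0r^{-\delta_1-1}}{\sqrt{\varrho^{-2}+(C_0r^{-\delta-1})^2}}\Big(m-\frac1r\Big)
\end{equation}
outside a compact set. Let $\varrho_+\in C^1[0,\infty)$ be positive with $\p_r\log\varrho\ge\varrho_+'/\varrho_+$, and put $m_+=(n-1)f'/f+\varrho_+'/\varrho_+$. Suppose that one of the following holds in $M\setminus\{o\}$.
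\begin{enumerate}
\item[(a)] We have $\int_1^\infty\varrho_+^{-1}<\infty$ and, for some $\ve\in(0,1)$,
\begin{equation}\label{Ha}
n|H|\le(1-\ve)\sqrt{\frac{\varrho_+^{-2}\big(1+(1-\ve)^2/(2\ve-\ve^2)\big)}{\varrho^{-2}+\varrho_+^{-2}(1-\ve^2)/(2\ve-\ve^2)}}\;m_+ .
\end{equation}
\item[(b)] There is a positive function $a_0\in C[0,\infty)$ with
\begin{equation}\label{a0}
\int_0^\infty\Big(\int_t^\infty\frac{{\rm d}s}{\varrho_+^2(s)f^{n-1}(s)}\Big)a_0(t)f^{n-1}(t)\,{\rm d}t<\infty
\end{equation}
such that, with $p(r)=\varrho_+^{-2}(r)f^{1-n}(r)\int_0^ra_0f^{n-1}$,
\begin{equation}\label{Hb}
n|H|\le\frac{\varrho^{-2}\varrho_+^{-2}a_0+p^3m_+}{(\varrho^{-2}+p^2)^{3/2}} .
\end{equation}
\end{enumerate}
Then \eqref{ADP} has a unique solution for every $\varphi\in C(\pinf M)$.
\end{cor}

\begin{rem}
In \cite{CHHL} the constant $\delta_1$ is a specific number not exceeding $C_4/2$, and $\delta<\min\{\delta_1,\phi-1\}$, so that $\delta$ is admissible here. The function $p$ is called $-V'$ there. That paper also assumes that $\varrho$ is convex, that $b$ satisfies two more conditions (A5) and (A6), and that $\varrho_+$ has some further properties. We do not need these.

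As in \cite[Section 1]{CHHL}, we take $H$ smooth. Locally Lipschitz continuity is enough (Remark~\ref{lip}), but H\"older continuity is not (Section~\ref{sec-non}).
\end{rem}

\section{A priori height and gradient estimates}

In this section and in Section~\ref{sec-inf} the hypotheses of Theorem~\ref{main} are in force.

\subsection{Height estimate}
We need the usual comparison principle, with a possible singularity at $o$.

\begin{lem}\label{cp}
Let $\Omega\subset M$ be bounded and open, and let $u_1,u_2\in C(\bar\Omega)\cap C^2(\Omega\setminus\{o\})$. If $\Q[u_1]\ge\Q[u_2]$ in $\Omega\setminus\{o\}$ and $u_1\le u_2$ on $\p\Omega$, then $u_1\le u_2$ in $\Omega$.
\end{lem}

\begin{proof}
Put $Z=\nabla u_1/W_1-\nabla u_2/W_2$, so that $|Z|\le2$ and $\dv(\varrho Z)\ge0$. For $\ve>0$ the function $z=(u_1-u_2-\ve)^+$ has compact support in $\Omega$; extend it by zero. The divergence theorem gives
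\[
\int_{\Omega\setminus B_s}\varrho\ang{Z,\nabla z}\le2\int_{\p B_s}\varrho z\to0\quad\text{as }s\to0.
\]
Since $\xi\mapsto\sqrt{\varrho^{-2}+|\xi|^2}$ is strictly convex, $\ang{Z,\nabla z}>0$ almost everywhere on $\{\nabla z\ne0\}$. Hence $z$ is constant, and so $z=0$.
\end{proof}

Comparing $\pm u$ with $v-\inf v+\max_{\p B_k}|u|$, where $v$ is given by (ii), we obtain
\begin{equation}\label{height}
|u|\le\max_{\p B_k}|u|+\sup v-\inf v\qquad\text{if }u\in C^2(\bar B_k)\text{ and }|\Q[u]|\le n|H|.
\end{equation}

\subsection{Interior gradient estimate}
Let $\Sigma$ be the graph of a smooth solution of $\Q[u]=nH$. Since $X$ is a Killing field, the function $\Theta=\ang{X,\nu}=1/W$ satisfies the Jacobi equation (see \cite{FR})
\begin{equation}\label{jacobi}
\Delta_\Sigma\Theta+\big(|I\!I|^2+\Ric_N(\nu,\nu)\big)\Theta=-n\ang{\nabla^\Sigma H,X}.
\end{equation}
As $XH=0$, the right-hand side equals $n\Theta\,\nu H$.

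\begin{lem}\label{grad}
Let $R,S>0$ and $R'=\sqrt{R^2+2S+1}$. If $u\in C^\infty(\bar B_k)$ solves $\Q[u]=nH$ and $|u|\le S$, then
\[
\sup_{B_R\cap B_k}W\le C\big(1+\max_{\p B_k}W\big),
\]
and the last term can be omitted if $k\ge R'$. The constant $C$ depends only on $N$, $R$, $S$ and a bound for $|H|+|\nabla H|$ in $B_{R'}\cap B_k$.
\end{lem}

\begin{proof}
We work on the part of $\Sigma$ over $G=\bar B_{R'}\cap\bar B_k$, which lies in a fixed compact subset of $N$. The function $\zeta=t+S+1+R^2-r^2$ is smooth on $N$. On $\Sigma$ it satisfies $\zeta\ge1$ over $B_R$ and $\zeta\le0$ over $\p B_{R'}$. For a constant $c$ with the stated dependence,
\[
\Delta_\Sigma\Theta\le c\,\Theta,\qquad|\Delta_\Sigma\zeta|\le c,\qquad
1=X\zeta=\ang{X,\nabla^\Sigma\zeta}+\Theta\,\nu\zeta\le c\big(|\nabla^\Sigma\zeta|+\Theta\big).
\]
The first inequality comes from \eqref{jacobi} and the second from $\Delta_\Sigma\zeta=\operatorname{tr}_\Sigma\Hess_N\zeta+nH\,\nu\zeta$.

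Fix $\mu>0$ with $c(\mu+1)/\mu^2\le1/(2c)^2$. Put $\eta=e^{\mu\zeta}-1$ and let $\Lambda>0$ be the maximum of $\eta W$ over $G$. If it is attained over $\p G$, then $k<R'$ and $\Lambda\le C\max_{\p B_k}W$. Otherwise $\eta-\Lambda\Theta$ has an interior maximum equal to $0$, and at that point
\[
e^{\mu\zeta}\big(\mu^2|\nabla^\Sigma\zeta|^2-c\mu\big)\le\Delta_\Sigma\eta\le\Lambda\Delta_\Sigma\Theta\le c\Lambda\Theta=c\eta\le ce^{\mu\zeta}.
\]
Thus $|\nabla^\Sigma\zeta|\le1/(2c)$ there. This forces $\Theta\ge1/(2c)$, and so $\Lambda\le C$. Finally, $W\le\Lambda/(e^\mu-1)$ in $B_R\cap B_k$.
\end{proof}

\subsection{Boundary gradient estimate and existence in balls}

\begin{lem}\label{ball}
For all large $k$ and every $\psi\in C^\infty(\Sp)$ there is $u\in C^\infty(\bar B_k)$ with $\Q[u]=nH$ in $B_k$ and $u=\psi$ on $\p B_k$.
\end{lem}

\begin{proof}
Let $\tau\in[0,1]$ and let $u\in C^{2,\alpha}(\bar B_k)$ solve $\Q[u]=\tau nH$ with $u=\tau\psi$ on $\p B_k$. Then $u$ is smooth up to the boundary, and \eqref{height} bounds $|u|$ independently of $\tau$.

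By (i), for large $k$ we have $n|H|<m$ on the annulus $k-1\le r\le k$. There consider $w_\pm=\pm\tau\psi+\lambda(k-r)$. As $\lambda\to\infty$, the fields $\nabla w_\pm/\sqrt{\varrho^{-2}+|\nabla w_\pm|^2}$ converge to $-\nabla r$ in $C^1$, uniformly in $\tau$. Hence
\[
\Q[w_\pm]\to-(\Delta r+\p_r\log\varrho)\le-m<-n|H|
\]
uniformly. So for some $\lambda$ independent of $\tau$ we have $\Q[w_\pm]\le\Q[\pm u]$ in the annulus and $w_\pm\ge\pm u$ on its boundary. Lemma~\ref{cp} gives $|u-\tau\psi|\le\lambda(k-r)$, which bounds $|\nabla u|$ on $\p B_k$. Lemma~\ref{grad} with $R=k$ then bounds $|\nabla u|$ in $B_k$.

The continuity method now applies, $B_k$ being a Euclidean ball in normal coordinates. The set of $\tau$ for which a solution exists contains $0$. It is open, because the linearization of $\Q$ is elliptic and has no zeroth order term. It is closed, because a $C^1$ bound gives a $C^{2,\alpha}$ bound by the H\"older estimate for the gradient and the Schauder estimates \cite[Theorems 13.7 and 6.6]{GT}.
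\end{proof}

\section{Global barriers}

Here we check condition (ii) in the setting of Corollary~\ref{cor}. Let $p\in C^1(0,\infty)$ be positive and integrable. The function $v=\int_r^\infty p$ is bounded and continuous on $M$, and $C^2$ away from $o$. With $W^2=\varrho^{-2}+p^2$ we have
\begin{equation}\label{radial}
-\Q[v]=\frac pW(\Delta r+\p_r\log\varrho)+\frac{p'+p\,\p_r\log\varrho}{\varrho^2W^3}
\ge\frac{p\,m_+}{W}+\frac{p'+p\,\varrho_+'/\varrho_+}{\varrho^2W^3}.
\end{equation}

In case (a) take $p=c/\varrho_+$ with $c=(1-\ve)/\sqrt{2\ve-\ve^2}$. The last term of \eqref{radial} vanishes, and so
\[
-\Q[v]\ge\frac{c\,m_+}{\sqrt{\varrho_+^2\varrho^{-2}+c^2}}.
\]
The right-hand side of \eqref{Ha} is this expression with $c^2$ replaced, under the root, by the larger number $(1-\ve^2)/(2\ve-\ve^2)$.

In case (b) take the function $p$ given there. By Tonelli's theorem $\int_0^\infty p$ is the finite integral \eqref{a0}. Moreover $p'+p\varrho_+'/\varrho_+=a_0\varrho_+^{-2}-pm_+$, so the right-hand side of \eqref{radial} equals that of \eqref{Hb}. We have proved the following.

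\begin{lem}\label{global}
Each of the conditions {\rm(a)} and {\rm(b)} of Corollary~\ref{cor} implies condition {\rm(ii)} of Theorem~\ref{main}.
\end{lem}

\section{Barrier at infinity}\label{sec-inf}

We first record what the hypotheses say about $f$ and $b$. Let $F$ solve $F''=C_1^2t^{-2}F$ on $[T_1,\infty)$ with the same initial data as $f$ at $T_1$. Then $F=c_1t^\phi+c_2t^{1-\phi}$ with $c_1>0$. By \eqref{A1} and Sturm comparison, $f'/f\ge F'/F$ and $f\ge F$, with equality if $b$ is decreasing. Together with \eqref{A7}, \eqref{warp} and the choice of $\delta$, this gives, as $r\to\infty$,
\begin{equation}\label{asy}
\frac{r^{1+\delta}}{f}\to0,\qquad\frac{r^{1+\delta}\,b}{f'}\to0,\qquad
rm\ge\phi-o(1),\qquad\frac{f'}{f}+|\p_r\log\varrho|=O(m).
\end{equation}

\begin{lem}\label{slow}
Put $s=1$ if $b$ is increasing and $s=t/2$ if $b$ is decreasing. There is a constant $C$ such that, for all large $t$ and all $t_1,t_2\in[t-s,t+s]$,
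\[
f(t_1)\le Cf(t_2),\qquad\frac1s+b(t_1)\le Cb(t_2).
\]
\end{lem}

\begin{proof}
We use \eqref{A24}. If $b$ is increasing, then $f'(t)/f(t)\le C_2\coth(C_2t)$ by Sturm comparison, $b(t+1)\le C_2^2b(t-1)$, and $b(t_2)\ge b(T_1)\ge a(T_1)>0$. If $b$ is decreasing, then $f(t)\sim c_1t^\phi$, $b(t/2)\le C_2^2b(2t)$, and $b(t_2)\ge a(t_2)\ge C_1/(3s)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $\psi\in C^\infty(\Sp)$ and $S>0$. There is a constant $A$, independent of $k$, with the following property. If $u\in C^2(\bar B_k)$ satisfies $\Q[u]\ge-n|H|$ and $|u|\le S$ in $B_k$, and $u\le\psi$ on $\p B_k$, then
\[
u\le\psi+Ar^{-\delta}\quad\text{in }B_k\setminus\{o\}.
\]
\end{prop}

\begin{proof}
Let $A\ge1$, put $w=u-Ar^{-\delta}$, and suppose that $w-\psi$ is positive somewhere. It tends to $-\infty$ at $o$, so it attains a positive maximum at some $x\in B_k\setminus\{o\}$. Then $Ar(x)^{-\delta}<S+\max|\psi|$, and thus $r(x)\to\infty$ as $A\to\infty$. We derive a contradiction for large $A$. Below, $C$ is independent of $A$, $k$ and $u$, and $o(\cdot)$ refers to $A\to\infty$, uniformly in $k$ and $u$.

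\smallskip
\emph{Step 1: moving the maximum.}
Let $t=r(x)$, let $s$ be as in Lemma~\ref{slow}, and let $D=\bar B(x,s)$. Fix a Lipschitz constant $L>0$ of $\psi$ on $\Sp$. Since $D$ is convex, \eqref{comp} shows that $\psi$ is $\ell$-Lipschitz on $D$, where $\ell=L/f(t-s)$. Write $d=d(x,\cdot)$ and let $y$ be a maximum point of
\[
w-\frac{2\ell}{s}\,d^2\quad\text{on }D\cap\bar B_k .
\]
The maximality of $y$ and of $x$ gives
\begin{equation}\label{chain}
\frac{2\ell}{s}\,d(y)^2\le w(y)-w(x)\le\psi(y)-\psi(x)\le\ell\,d(y).
\end{equation}
Hence $d(y)\le s/2$, and $y\notin\p D$.

From now on all functions are evaluated at $y$ unless otherwise indicated. We have $r\ge t/2\ge s$, and $\ell\le C/f$ by Lemma~\ref{slow}. By \eqref{chain}, $w\ge w(x)>\psi(x)\ge\psi-\ell s$. For large $A$ it follows from \eqref{asy} that
\[
u-\psi>Ar^{-\delta}-Cr/f>0 .
\]
Therefore $y\notin\p B_k$, and $y$ is an interior maximum point.

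On $D$ the curvature is at least $-\beta^2$, where $\beta=\max_{[t-s,t+s]}b$. The Hessian comparison theorem gives $\Hess(d^2/2)\le\beta d\coth(\beta d)\,g\le(1+\beta d)g$ in $D$. Using Lemma~\ref{slow} again, we conclude that
\begin{equation}\label{jet}
|\nabla w|\le2\ell\le\frac Cf,\qquad\Hess w\le4\ell\Big(\frac1s+\beta\Big)g\le\frac{Cb}{f}\,g .
\end{equation}

\smallskip
\emph{Step 2: the equation at $y$.}
Put $p=A\delta r^{-1-\delta}$ and $\omega=(\varrho W)^{-2}\in(0,1]$. By \eqref{jet} and \eqref{asy}, $|\nabla w|=o(p)$ and $\Hess w\le o(pm)\,g$. Since $u=w+Ar^{-\delta}$, we get from \eqref{comp}
\[
\nabla u=-p\nabla r+o(p),\qquad
\frac1p\Hess u\le-\frac{f'}{f}\,(g-{\rm d}r^2)+\frac{1+\delta}{r}\,{\rm d}r^2+o(m)\,g .
\]
In particular, the component of $\nabla u$ orthogonal to $\nabla r$ is $o(W)$. The traces of $g-{\rm d}r^2$ and ${\rm d}r^2$ against $\sigma^{ij}$ are therefore $n-1+o(1)$ and $\omega+o(1)$. With $\gamma=(1+\delta)/\phi<1$, \eqref{asy} now gives
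\[
\frac1p\,\sigma^{ij}u_{i;j}\le-(n-1)\frac{f'}{f}+\gamma\omega m+o(m).
\]
Next, $|\ang{\nabla\log\varrho,\nabla w}|\le C|\nabla\log\varrho|/f=o(pm)$ by the second condition in \eqref{warp}. Hence, by the first one,
\[
\frac{1+\omega}{p}\ang{\nabla\log\varrho,\nabla u}=-(1+\omega)\,\p_r\log\varrho+o(m)\le-\p_r\log\varrho+o(m).
\]
Add these two estimates and use \eqref{nondiv} and $\Q[u]\ge-n|H|$. Writing $\lambda=n|H|/m$, we obtain
\begin{equation}\label{last}
1\le\frac{\lambda W}{p}+\gamma\omega+o(1).
\end{equation}

By (i), $\lambda\le\kappa$ and $\lambda/(\varrho p)\le C_0/(A\delta)=o(1)$. Since $|\nabla u|\le W\le\varrho^{-1}+|\nabla u|$ and $|\nabla u|=(1+o(1))p$, it follows that
\[
\frac{\lambda W}{p}\le\lambda+o(1),\qquad\lambda\omega\le\frac{\lambda}{\varrho W}=o(1).
\]
Thus $\min\{\lambda,\omega\}=o(1)$, and \eqref{last} yields $1\le\max\{\kappa,\gamma\}+o(1)$. This is false for large $A$.
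\end{proof}

\section{Solving the asymptotic Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\varphi_k\in C^\infty(\Sp)$ converging uniformly to $\varphi$. For large $k$, Lemma~\ref{ball} gives a solution $u_k$ in $B_k$ with $u_k=\varphi_k$ on $\p B_k$. The $u_k$ are uniformly bounded by \eqref{height}, and their gradients are locally uniformly bounded by Lemma~\ref{grad}. By the interior H\"older and Schauder estimates \cite[Theorems 13.6 and 6.2]{GT}, a subsequence converges in $C^2_{\rm loc}(M)$ to a solution $u$ of $\Q[u]=nH$.

Given $\ve>0$, choose $\psi\in C^\infty(\Sp)$ with $|\psi-\varphi|<\ve$. Then $|\varphi_k-\psi|<\ve$ for large $k$. Proposition~\ref{key}, applied to $\pm u_k-\ve$ and $\pm\psi$, gives $|u_k-\psi|\le\ve+Ar^{-\delta}$ with $A$ independent of $k$. In the limit,
\[
|u-\varphi|\le2\ve+Ar^{-\delta}\quad\text{in }M\setminus\{o\}.
\]
Hence $u-\varphi\to0$ uniformly as $r\to\infty$, and $u$ solves \eqref{ADP}.

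The difference of two solutions tends to $0$ uniformly as $r\to\infty$, because $\bar M$ is compact. Lemma~\ref{cp} on large balls shows that it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{Hasym}, $n|H|\le m\min\{r^{\delta-\delta_1},C_0\varrho\,r^{-1-\delta_1}\}$ for large $r$, which implies (i). Lemma~\ref{global} gives (ii).
\end{proof}

\begin{rem}\label{lip}
Both results hold for locally Lipschitz $H$. Mollifying $\operatorname{sgn}(H)(|H|-1/k)^+$ on a small enough scale gives $H_k\in C^\infty(\bar B_k)$ with $|H_k|\le|H|$, such that $H_k\to H$ locally uniformly and the gradients $\nabla H_k$ are locally uniformly bounded. Let $u_k$ solve $\Q[u_k]=nH_k$. The proof above then applies unchanged.
\end{rem}

\section{A non-existence example}\label{sec-non}

This section is not needed for the proofs. It shows that Corollary~\ref{cor} fails if $H$ is only H\"older continuous.

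Let $N=\HH^n\times_{\cosh r}\R=\HH^{n+1}$ with $n\ge3$. In polar coordinates $(r,\vartheta)$ on $M=\HH^n$, put $z=\vartheta_1\tanh r$. This is a coordinate of the Klein model, so it is smooth with ${\rm d}z\ne0$ on $M$ and continuous on $\bar M$. The hypersurfaces $\{z=\mu\sinh t\}$, $\mu\ge0$, are totally geodesic, being linear sections of the hyperboloid model.

Choose a smooth nondecreasing function $\chi$ with $\chi(s)=s$ near $0$ and $\chi(s)=1$ for $s\ge1$, and set $T=t\,\chi(t^2+r^2)$. Then $\p_tT>0$ except at $(o,0)$, near which $T=t^3+r^2t$. For small $\mu>0$ the set
\[
\Sigma_\mu=\{z=\mu\sinh T\}
\]
is a smooth hypersurface, totally geodesic where $t^2+r^2>1$. Its mean curvature tends to $0$ uniformly as $\mu\to0$, since $z-\mu\sinh T\to z$ smoothly on compact sets.

Now $\Sigma_\mu$ is the graph of a function $u\in C(\bar M)$ that is smooth away from $o$. Near $o$ it satisfies $u^3+r^2u=\operatorname{arsinh}(z/\mu)$. Hence $u$ is H\"older continuous with exponent $1/3$, and it is not differentiable at $o$. The mean curvature $H(x)$ of $\Sigma_\mu$ at $(x,u(x))$ is therefore of class $C^{1/3}$, supported in $\bar B_1$, and as small as we like.

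Take $\varrho_+=\cosh r$, $b=1$, and any smooth $a$ with $0\le a\le1$ and $a=1$ for large $t$. The right-hand sides of \eqref{Hasym} and \eqref{Ha} are positive, and bounded away from $0$ on $\bar B_1\setminus\{o\}$. So for small $\mu$ all the hypotheses of Corollary~\ref{cor}(a) hold, except the smoothness of $H$. By Lemma~\ref{cp}, a solution of \eqref{ADP} with $\varphi=u|\pinf M$ would coincide with $u$. Since $u\notin C^2(M)$, there is none.

\end{document}
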